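\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Mn}{M$^\natural$}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\viol}{viol}
\DeclareMathOperator{\val}{val}

\title{A $(2+\eps)$-Approximation for Minimum-Weight Two-Edge-Connected Spanning Subgraph in Near-Optimal Distributed Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the minimum-weight $2$-edge-connected spanning subgraph problem (2-ECSS), we look for the cheapest subgraph that survives the failure of any one edge. For general weights, the best approximation ratio known in polynomial time is $2$. In the $\mathsf{CONGEST}$ model, the best ratio known in the near-optimal time of $\tO(D+\sqrt n)$ rounds is $5+\eps$. It is due to Dory and Ghaffari [PODC'19], who asked whether it can be brought close to $2$.

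We answer this question by giving a $(2+\eps)$-approximation in $(D+\sqrt n)\cdot\poly(\log n/\eps)$ rounds. The algorithm is randomized, but it never errs: only its running time is random. It also improves the ratio for weighted tree augmentation from $4+\eps$ to $2+\eps$, and it can be implemented in parallel with nearly linear work and polylogarithmic depth.

The algorithm does not start from a minimum spanning tree. It rounds the directed relaxation of Khuller and Vishkin one cost scale at a time, using an auction that decides on the expensive edges while the cheaper edges remain fractional.
\end{abstract}

\section{Introduction and Related Work}

Network design problems ask for the cheapest subgraph that meets a connectivity requirement. When the network has to find this subgraph by itself, the simplest requirement is well understood. A minimum spanning tree (MST) can be computed in $\tO(D+\sqrt n)$ rounds of the $\mathsf{CONGEST}$ model, where $n$ is the number of vertices and $D$ is the diameter \cite{KP}, and this is optimal up to logarithmic factors \cite{DS}.

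A tree is disconnected by the failure of any of its edges. Asking the subgraph to survive one failure gives the minimum-weight $2$-edge-connected spanning subgraph problem (2-ECSS), which is NP-hard. Khuller and Vishkin \cite{KV} gave a centralized $2$-approximation, and Jain \cite{Jain} obtained the same ratio by iterative rounding. Hommelsheim and Kollenberg \cite{HK} recently went below $2$ when the ratio between the largest and smallest costs is bounded. For general costs, $2$ is still the best ratio known. We show that a distributed algorithm can come arbitrarily close to it, in essentially the time needed for an MST.

\subsection{Our Contributions, in the Context of the Distributed State-of-the-Art}

\paragraph{Distributed state-of-the-art:}
Censor-Hillel and Dory \cite{CD} gave a $3$-approximation whose running time grows with the height of the MST, and so can be linear in $n$. They also derived an $\widetilde\Omega(D+\sqrt n)$ lower bound for approximating the problem. Dory \cite{Dory} matched this time with a randomized $O(\log n)$-approximation. Dory and Ghaffari \cite{DG19} then gave a deterministic $(5+\eps)$-approximation in $O((D+\sqrt n)\log^2 n/\eps)$ rounds, along with a $(4+\eps)$-approximation for the weighted tree augmentation problem (TAP). They left open whether a ratio closer to $2$ is possible in near-optimal time. To our knowledge, their ratios have not been improved, even with randomization.

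\paragraph{Our First Result:}
We resolve this question. Below, $\LP$ is the value of the standard cut relaxation, which is a lower bound on the optimum.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$ there is a randomized $\mathsf{CONGEST}$ algorithm for weighted 2-ECSS that always outputs a solution of cost at most $(2+\eps)\LP$, and with high probability takes $(D+\sqrt n)\cdot\poly(\log n/\eps)$ rounds.
\end{theorem}

Giving the edges of a spanning tree cost zero turns TAP into 2-ECSS, so the theorem also gives a $(2+\eps)$-approximation for weighted TAP. In both problems we may take $\eps=1/\log n$ and stay within $\tO(D+\sqrt n)$ rounds.

The algorithm of \cite{DG19} keeps two advantages. It is deterministic, and its dependence on $\log n$ and $1/\eps$ is much milder than ours, which we have not tried to optimize.

\paragraph{Our Second Result:}
Our algorithm is built from primitives that also have efficient parallel implementations.

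\begin{theorem}\label{thm:pram}
On a graph with $m$ edges, the guarantee of Theorem~\ref{thm:main} can be achieved in the PRAM model with $m\cdot\poly(\log n/\eps)$ work and $\poly(\log n/\eps)$ depth, with high probability.
\end{theorem}

\subsection{Technical overview}

\paragraph{From Trees to Arborescences:}
The algorithms of \cite{CD,Dory,DG19} buy an MST and then augment it. Their analysis pays the optimum once for the tree, so a ratio near $2$ would require an almost optimal augmentation. We compete instead with the bound of \cite{KV}: replace each edge by two opposite arcs, and take the cheapest union of two arc-disjoint arborescences. This is a matroid intersection problem, in which we choose two spanning trees and orient them so that two arcs leave every non-root vertex.

\paragraph{A Light Subgraph:}
We first solve the cut relaxation approximately and sample from the solution. This gives a subgraph that nearly preserves $\LP$ and has total cost $W\le \poly(\log n/\eps)\cdot\LP$. From then on we can afford any error that is a small enough inverse-polylogarithmic fraction of $W$.

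\paragraph{One Cost Scale at a Time:}
Auctions solve matroid intersection approximately in few rounds when all costs are comparable. Here they are not, and the scales interact. For instance, one expensive edge can close a cycle through a long ladder of cheap edges, and thereby change the best solution along the whole ladder. We therefore decide on the most expensive edges first, and let the cheaper edges respond fractionally. After the two matroid constraints are decoupled on the expensive edges, the cost of the best response is an \Mn-convex function. Such a function has the substitutes property that an auction needs. Moreover, after a small random perturbation, each of its approximate fractional minimizers is almost integral.

\paragraph{Blocks:}
The auction leaves a few vertices with the wrong out-degree. An excess at one end of a long ladder and a deficit at the other can be very expensive to repair. To prevent this, we cut the graph into connected \emph{blocks} of small diameter and buy the few edges between them. It then suffices to cover the cuts that lie inside a single block, and there every error has a cheap repair.

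\subsection{Additional Related Work}

\paragraph{Origins of the techniques:}
Our auction follows the scheme of Kelso and Crawford \cite{KC}. Blikstad and Tu \cite{BT} introduced a batched auction for approximate matroid intersection; see also Terao \cite{Terao} for the weighted case. The perturbation is an instance of the isolation idea of \cite{MVV}. Penalizing violated degree constraints through a tree metric is in the spirit of Sherman's work on transshipment \cite{Sherman}.

Koh, Weinstein and Yingchareonthawornchai \cite{KWY} solved the cut relaxation in the PRAM model by applying parallel multiplicative weights \cite{Young} to a short sequence of cut families. We use that strategy with families that are easy to handle in a network. Our way of choosing them adapts Thorup's analysis of greedy tree packings \cite{Thorup}, and our sampling follows Karger \cite{Karger}.

\paragraph{Related problems:}
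For $k$-edge-connectivity, Dory and Ghaffari \cite{DG23} gave an $O(\log k\log n)$-approximation in $\tO(k(D+k\sqrt n))$ rounds. Centrally, the arborescence problem of \cite{KV} can now be solved in nearly linear sequential time for fixed $k$ \cite{Zhou}, and weighted TAP admits ratios below $2$ \cite{TZ,CDKS}.

\section{Preliminaries}

\paragraph{Model:}
The input is a simple $2$-edge-connected graph $G=(V,E)$, which is also the communication network. In a round, $O(\log n)$ bits can cross each edge in each direction. The costs $c_e$ are nonnegative integers bounded by $\poly(n)$. Each vertex initially knows the costs of its edges, and finally knows which of them are chosen. We assume $\eps\ge 1/n$, since otherwise we have time to collect the graph at one vertex and run \cite{KV}.

\paragraph{Definitions:}
For $\emptyset\ne S\subsetneq V$, the \emph{cut} $\delta(S)$ is the set of edges with exactly one end in $S$. We write
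\[
\LP(G)=\min\{c\cdot x:\ x\in[0,1]^E,\ x(C)\ge 2\text{ for every cut }C\},
\]
and $\LP$ denotes this value for the input graph. It is either $0$ or at least $1$. Hence a $(2+\eps/2)$-approximation relative to the relaxation with costs $\lceil 6|E|/\eps\rceil c_e+1$ suffices, and we assume from now on that $c_e\ge1$.

An edge \emph{covers} the edges on the path between its ends in a spanning tree $T$, and $\dist_T(e)$ is the length of this path. Every edge gives two opposite \emph{arcs}, each with the cost of the edge, and $\delta^+(S)$ is the set of arcs leaving $S$. Fix a root $r$. An arc set is \emph{feasible} if at least two of its arcs leave every nonempty $S\not\ni r$. Let $\kappa(G)$ be the minimum cost of a feasible arc set.

\begin{fact}[Edmonds; see {\cite[Chapter 53]{Schrijver}}]\label{fact:edmonds}
In any directed multigraph, a feasible arc set contains two arc-disjoint spanning arborescences directed towards $r$. The polytope of all $x$ with $0\le x\le1$ and $x(\delta^+(S))\ge2$ for every nonempty $S\not\ni r$ is integral.
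\end{fact}

Placing an optimal solution of the cut relaxation on both arcs of each edge shows, as in \cite{KV}, that $\kappa(G)\le 2\LP(G)$.

\paragraph{Distributed tools:}
We describe the algorithm in the Minor-Aggregation (MA) model \cite{ZGYHS,GZ}. In an MA round, we contract any set of edges, and each resulting vertex computes aggregates, such as sums or minima, over its members and over its incident edges. We use the following results.

\begin{fact}[\cite{ZGYHS,GZ,RGHZL}]\label{fact:ma}
An MA round can be simulated deterministically in $\tO(D+\sqrt n)$ $\mathsf{CONGEST}$ rounds, or with $\tO(|E|)$ work and $\tO(1)$ depth. With polylogarithmic overhead, an MA algorithm can be run on any minor of $G$ extended by one arbitrarily connected virtual vertex. Each of the following takes $\tO(1)$ MA rounds: finding a minimum spanning forest; computing a heavy-light decomposition, subtree aggregates and ancestor sums in a tree; and computing for each tree edge the total weight of the edges that cover it.
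\end{fact}

Attaching ancestor sums to the heavy-light labels, as in \cite[Section 5]{DG19}, also lets every edge learn the total weight of the tree edges it covers.

\begin{fact}[Rozho\v{n}, Elkin, Grunau and Haeupler \cite{REGH}]\label{fact:lsst}
Given polynomially bounded nonnegative lengths $\ell_e$ and importances $m_e$, a spanning tree $T$ with $\sum_e m_e\dist_T(e)\le\alpha\sum_e m_e\ell_e$ can be computed deterministically, where $\alpha=\poly(\log n)$. This takes $\tO(D+\sqrt n)$ rounds, or $\tO(|E|)$ work and $\tO(1)$ depth.
\end{fact}

We apply this to graphs $G'$ obtained from $G$ by deleting and contracting edges, with positive integer lengths. Let $M_0=1+\alpha\sum_{e\in E(G')}\ell_e$. Give the edges of $G'$ importance $1$, the contracted edges length $0$ and importance $M_0$, and the deleted edges length $M_0$ and importance $0$. The tree must then join the ends of each contracted edge using contracted edges, and the ends of each edge of $G'$ without using deleted edges. So it induces a spanning tree of each component of $G'$, with $\sum_{e\in E(G')}\dist_T(e)\le\alpha\sum_{e\in E(G')}\ell_e$. We call this a \emph{low-stretch forest}.

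\paragraph{Roadmap:}
Section~\ref{sec:overview} describes the algorithm and derives the theorems from its components. Section~\ref{sec:phase} treats one phase of the rounding, and Section~\ref{sec:light} constructs the light subgraph.

\section{Overview of the algorithm}\label{sec:overview}

\subsection{The two stages}

The algorithm first finds a light subgraph and then solves the problem on it with a small additive error. The parameters $\eta,\gamma\le 1/100$ are reciprocals of integers, and are at least $1/\poly(n)$.

\begin{lemma}\label{lem:light}
In $\poly(\log n/\eta)$ MA rounds we can compute a spanning subgraph $G_0$ and a number $\beta\le\LP$. With high probability, $G_0$ is $2$-edge-connected and
\[
\LP(G_0)\le(1+O(\eta))\LP,\qquad c(E(G_0))= O(\log n/\eta^3)\,\LP,\qquad \beta\ge(1-O(\eta))\LP .
\]
\end{lemma}

\begin{lemma}\label{lem:round}
Let $G_0$ be a $2$-edge-connected spanning subgraph of total cost $W$. Using $\poly(\log n/\gamma)$ MA rounds and $O(\log n)$ low-stretch forests, we can find with high probability a $2$-edge-connected spanning subgraph of cost at most $\kappa(G_0)+O(\gamma\log n)W$.
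\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:pram}]
Apply the lemmas with $\gamma=\Theta(\eta^4/\log^2n)$, where $\eta$ is a small constant times $\eps$. With high probability, the output costs at most $2\LP(G_0)+O(\eta)\LP\le(2+\eps)\beta$. We check this inequality. We also check $2$-edge-connectivity, by testing that the output covers each edge of one of its spanning trees. If a check fails, we start again. Since $\beta\le\LP$ always holds, the final answer is always correct. Local computations are arithmetic on numbers of $\poly(\log n/\eps)$ bits, so Facts~\ref{fact:ma} and~\ref{fact:lsst} give both complexity bounds.
\end{proof}

\subsection{Blocks and the potential}

We turn to Lemma~\ref{lem:round}. We maintain a minor $G'$ of $G_0$ with root $r$, a set $F$ of \emph{bought} edges, and a partition of $V(G')$ into \emph{blocks}. An edge is \emph{inner} if its ends are in the same block, and \emph{crossing} otherwise. Let $\mu$ be the number of crossing edges. The \emph{residual cost} $c'_e$ is $0$ for $e\in F$ and $c_e$ otherwise.

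A nonempty set $S\subseteq V(G')\setminus\{r\}$ is \emph{internal} if all edges of $\delta(S)$ are inner edges of one block. Let $\kappa'$ be the minimum residual cost of a set of inner arcs that has two arcs leaving every internal set. Our potential is
\[
\Phi=c(F)+\kappa'.
\]
Initially $G'=G_0$, $F=\emptyset$ and there is one block, so $\Phi=\kappa(G_0)$. The next claim explains why only internal sets are counted.

\begin{claim}\label{clm:patch}
Let $G'$ be $2$-edge-connected. Suppose that $H\subseteq E(G')$ contains all crossing edges, connects each block by inner edges, and has two edges in $\delta(S)$ for every internal $S$. Then $H$ is a $2$-edge-connected spanning subgraph of $G'$.
\end{claim}

\begin{proof}
Take a nonempty $S\not\ni r$. If $S$ splits no block, then $\delta(S)\subseteq H$. Each block that $S$ splits contributes an edge to $H\cap\delta(S)$. So we have two edges if $S$ splits two blocks, or if it splits one and $\delta(S)$ has a crossing edge. In the remaining case $S$ is internal.
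\end{proof}

\subsection{The phases}

There is one phase for each power of two $\theta$, from the smallest one that is at least $\max_{e\in E(G_0)} c_e$ down to $1$. In particular, $\theta\le2W$. At the start of phase $\theta$ the following invariants hold.
\begin{enumerate}
\item[(I1)] $G'$ is $2$-edge-connected, and each block induces a connected subgraph.
\item[(I2)] All crossing edges are bought, and $\mu\le2\gamma W/\theta$.
\item[(I3)] Every edge of $G'$ that is not bought costs at most $\theta$.
\end{enumerate}
The phase buys or deletes every remaining edge of cost more than $\theta/2$.

\begin{lemma}\label{lem:phase}
Phase $\theta$ uses $\poly(\log n/\gamma)$ MA rounds and two low-stretch forests. With high probability, it establishes the invariants for $\theta/2$ and increases $\Phi$ by $O(\gamma W)$. Moreover, if an edge set contains all bought edges and is $2$-edge-connected and spanning in the new $G'$, then it is so in the old $G'$.
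\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
After the last phase every edge of $G'$ is bought, by (I3). By (I1), $F$ is then $2$-edge-connected and spanning in $G'$, and going back through the phases shows the same in $G_0$. There are $O(\log n)$ phases, so $c(F)\le\Phi\le\kappa(G_0)+O(\gamma\log n)W$.
\end{proof}

\section{A phase: full details and proofs}\label{sec:phase}

This section proves Lemma~\ref{lem:phase}.

\subsection{Finding cheap cycles}\label{sec:cycles}

We will repair an error at an edge by buying a cycle through it, so we first bound the cost of such cycles. Compute a low-stretch tree $T$ of $G'$ for the lengths $c$, rooted at $r$. For a non-tree edge $e$, let $d(e)$ be the cost of its fundamental cycle, rounded up to a power of two. Then $\sum_{e\notin T}d(e)\le4\alpha W$. For a tree edge $t$, let $d(t)$ be the minimum of $d(e)$ over the non-tree edges covering $t$.

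The sum of $d$ over tree edges may be large, for example when $G'$ is a cycle. This is caused by edges in series, which we now remove. For each power of two $\tau$, let $G_\tau$ be obtained from $G'$ by contracting the tree edges with $d(t)<\tau$ and discarding loops. A non-root vertex of $G_\tau$ is \emph{plain} if its only edges are its parent edge and one child edge in the tree. These two edges form a cut of $G'$. We buy both edges at every plain vertex, for all $\tau$. We then contract, permanently, the set $R$ of inner edges that are the child edge of some plain vertex. This preserves (I1)--(I3).

\begin{claim}\label{clm:series}
This step increases $\Phi$ by at most $4\gamma W$. If $H$ contains all bought edges and is $2$-edge-connected and spanning in $G'/R$, then it is so in $G'$.
\end{claim}

\begin{proof}
Let $B$ be an arc set attaining $\kappa'$, and consider the components that its edges form inside the blocks. Each contains $r$ or an end of a crossing edge, since otherwise it is an internal set that no arc of $B$ leaves. So at most $2\mu$ extra edges connect all blocks. By Claim~\ref{clm:patch}, the edges of $B$, the extra edges and the crossing edges form a $2$-edge-connected subgraph. This subgraph contains every edge that lies in a cut of size two. Buying an edge of $B$ lowers $\kappa'$ by at least the price paid, and the extra edges have residual cost at most $2\mu\theta\le4\gamma W$. Contraction does not increase $\kappa'$.

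For the second statement, recall that a nonempty symmetric difference of cuts is a cut. Each $t\in R$ forms a cut with a bought edge strictly above it. Continuing upwards, we find a bought edge $t'\notin R$ such that $\{t,t'\}$ is a cut. Now suppose that a cut $C$ of $G'$ has at most one edge of $H$. It is not a cut of $G'/R$, so it contains some $t\in R\subseteq H$, and $t$ is its only edge of $H$. Then $C\triangle\{t,t'\}$ is a cut of $G'/R$ whose only edge of $H$ is $t'$, a contradiction.
\end{proof}

\begin{claim}\label{clm:cycles}
After the contraction, the sum of $d(e)$ over inner edges is at most $36\alpha W$. Given any set $Y$ of inner edges, in $\tO(1)$ MA rounds we can find an edge set of cost at most $\sum_{e\in Y}d(e)$ that contains a cycle through each edge of $Y$.
\end{claim}

\begin{proof}
Let $n_\tau$ be the number of non-tree edges with $d(e)\ge\tau$. All other non-tree edges become loops in $G_\tau$. So at most $2n_\tau$ vertices of $G_\tau$ meet a non-tree edge, and these include all leaves of the tree. Hence at most $2n_\tau$ vertices have two or more children, and at most $4n_\tau$ non-root vertices are not plain.

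If an inner tree edge $t\notin R$ has $d(t)=\tau$, then its upper end in $G_\tau$ is not plain. Mapping $t$ to the first vertex below it that is not plain is injective. So there are at most $4n_\tau$ such edges, and the remaining inner tree edges contribute at most $\sum_\tau4\tau n_\tau\le8\sum_{e\notin T}d(e)\le32\alpha W$.

For the non-tree edges of $Y$ we take their fundamental cycles. For each $\tau$, let $Y_\tau$ be the set of tree edges in $Y$ with $d(t)=\tau$. Contract the rest of the tree, and find a spanning forest of the non-tree edges with $d(e)\le\tau$. It has at most $|Y_\tau|$ edges and covers all of $Y_\tau$. We take the fundamental cycles of its edges.
\end{proof}

\subsection{Refining the blocks}

From now on, lengths and distances refer to $d$. Put
\[
\Sigma=36\alpha^2W,\qquad P=\frac{\Sigma\theta}{\gamma W}.
\]
Taking $\alpha$ to be an integer, $P$ is an integer with $\theta\le P\le2\Sigma/\gamma$.

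Compute a low-stretch forest of the inner edges. It consists of a spanning tree of each block, and the tree distances of the inner edges sum to at most $\Sigma$. Root these trees, and pick $o\in\{0,\dots,P-1\}$ uniformly. Cut each tree edge whose ends have different values of $\lfloor(\mathrm{depth}+o)/P\rfloor$. The resulting subtrees are the new blocks.

An inner edge becomes crossing with probability at most its tree distance divided by $P$. Taking the best of $O(\log n)$ trials, with high probability there are at most $2\Sigma/P=2\gamma W/\theta$ new crossing edges. We buy them, at cost at most $2\gamma W$. Refining the blocks creates no new internal sets, so $\kappa'$ does not increase.

Now $\mu\le4\gamma W/\theta$, which is (I2) for the next phase. Every block has a spanning tree of diameter at most $2P$, and the tree distances of the inner edges still sum to at most $\Sigma$.

\subsection{Working with virtual graphs}\label{sec:virtual}

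We next express $\kappa'$ as an ordinary arborescence problem. Let $Q$ be obtained from $G'$ by contracting each block, and root it at the block of $r$. In each biconnected component of $Q$, let $X$ be the block closest to the root. The other blocks of the component form a connected \emph{group}, which is \emph{attached} to $X$. The root block has level $0$, and the blocks of a group attached to $X$ have level one more than $X$.

The graph $G'-X$ has one component for each group attached to $X$, and one more containing $r$ if $r\notin X$. The method of Tarjan and Vishkin \cite{TV} finds the groups as the components of a subgraph of $Q$, which is defined using a spanning tree and subtree aggregates. The levels are ancestor sums. Both therefore take $\tO(1)$ MA rounds.

For $i\in\{0,1\}$ we build a graph $J_i$ as follows. Keep the blocks whose level has parity $i$, with their inner edges. Add a vertex for each group attached to a kept block, and a new root $\rho$. For each crossing edge at a vertex $v$ of a kept block $X$, add a \emph{free} edge at $v$. It goes to the group containing the other end if that group is attached to $X$, and to $\rho$ otherwise. If $r$ is kept, add a free edge $\{r,\rho\}$. Merge parallel free edges.

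Since $J_i-\rho$ is a minor of $G'$, we can run MA algorithms on $J_i$. Define $\kappa(J_i)$ using residual costs and the root $\rho$, where each free arc costs nothing and is available twice.

\begin{claim}\label{clm:virtual}
For every internal set $S$ there is a nonempty set $S'\not\ni\rho$ in $J_0$ or $J_1$ with the same leaving arcs. Moreover, $\kappa'=\kappa(J_0)+\kappa(J_1)$, and $\kappa'\le c'\cdot x$ for every vector $0\le x\le1$ on the inner arcs with $x(\delta^+(S))\ge2$ for all internal $S$.
\end{claim}

\begin{proof}
Let $S$ be internal, with $\delta(S)$ inside the block $X$. Then $S$ splits no component of $G'-X$, avoids $r$, and separates no crossing edge. Replacing each component contained in $S$ by its group gives $S'$.

Conversely, let $S'\not\ni\rho$ be a nonempty set in $J_i$. If $\delta(S')$ has a free edge, then two free arcs leave $S'$. Otherwise $S'$ meets a kept block $X$. The union of $S'\cap X$ with the components of $G'-X$ whose groups lie in $S'$ is an internal set, and all arcs leaving it also leave $S'$. So covering the internal sets is equivalent to feasibility in both $J_0$ and $J_1$, for integral and fractional vectors alike. The last statement now follows from Fact~\ref{fact:edmonds}.
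\end{proof}

Fix $J\in\{J_0,J_1\}$, skipping it if no block is kept. Join the trees of its blocks into a spanning tree $T_J$, using one free edge from each block to $\rho$ and one free edge at each group. Free edges have length $d=0$. We write $\dist$ for distances in $T_J$. Every vertex has depth at most $2P$, and every edge has $\dist(e)\le2P$. There are at most $2\mu+1$ free edges, so
\begin{equation}\label{eq:stretch}
\sum_{e\in E(J)}\dist(e)\le\Sigma+2P(2\mu+1)=O(\Sigma/\gamma).
\end{equation}

An \emph{element} is an arc of $J$ together with one of two colors. Let $\mathcal B$ be the convex hull of the element sets in which each color forms a spanning tree, ignoring directions. For a vector $y$ on the elements, $y(a)$ is its total on the two elements of the arc $a$. For $t\in T_J$, let $V_t$ be the set of vertices below $t$, and define
\[
f_t(y)=\sum_{a\text{ with tail in }V_t}y(a)-2|V_t|,\qquad
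\viol(y)=\sum_{t\in T_J}d(t)\,|f_t(y)|+\sum_{a\text{ inner}}\dist(a)\max\{0,y(a)-1\}.
\]
Changing one coordinate of $y$ by $\Delta$ changes $\viol(y)$ by at most $4P|\Delta|$.

\begin{claim}\label{clm:cut}
For $z\in\mathcal B$ and nonempty $S\not\ni\rho$, we have $z(\delta^+(S))\ge2-\sum_{t\in T_J\cap\delta(S)}|f_t(z)|$.
\end{claim}

\begin{proof}
The indicator of $S$ is a signed sum of the indicators of $V_t$ over $t\in T_J\cap\delta(S)$. So the arcs with tail in $S$ carry at least $2|S|-\sum_{t\in T_J\cap\delta(S)}|f_t(z)|$. The arcs with both ends in $S$ carry at most $2(|S|-1)$.
\end{proof}

\subsection{The auction}\label{sec:auction}

A \emph{top edge} is an edge that is not bought at this point and costs more than $\theta/2$. Let $A$ be the set of elements of the top edges in $J$, and let $N=|A|\le8W/\theta$. The main step of the phase is the following.

\begin{lemma}\label{lem:auction}
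For any $\Lambda\ge1$, in $\poly(\Lambda\log n/\gamma)$ MA rounds we can find $z\in\mathcal B$ and $A^+\subseteq A$ such that, with high probability,
\begin{equation}\label{eq:goal}
c'\cdot z+\Lambda\viol(z)+\Lambda P\,\bigl\|z|_A-\one_{A^+}\bigr\|_1\le\kappa(J)+\gamma W .
\end{equation}
\end{lemma}

Throughout the proof, put $L=5\Lambda P$ and $\Gamma=\Lambda\Sigma/\gamma$. Then $LN=O(\Gamma)$ and $\Gamma/W=\poly(\Lambda\log n/\gamma)$.

\subsubsection*{Decoupling the top elements}

A \emph{pair} $(z,y)$ consists of $z\in\mathcal B$ and a vector $0\le y\le1$ that agrees with $z$ outside $A$. Its value is $\val(z,y)=c'\cdot z+\Lambda\viol(y)$. Let $\bar A$ be a disjoint copy of $A$, and let $U=A\cup\bar A$. The \emph{trace} of the pair is the vector $u\in[0,1]^U$ with $u_a=z_a$ and $u_{\bar a}=1-y_a$. For $Z\subseteq U$ define
\[
\omega(Z)=\min\{\val(z,y):(z,y)\text{ is an integral pair with trace }\one_Z\},\qquad
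g(Z)=\min_{Z'\subseteq U}\bigl(\omega(Z')+L|Z\triangle Z'|\bigr).
\]
The function $\omega$ may be infinite. The function $g$ is finite, satisfies $g\le\omega$, and changes by at most $L$ when one member is added or removed. For $w\in[-L,L]^U$ we have $\min(g+w)=\min(\omega+w)$, where $w(Z)=\sum_{e\in Z}w_e$.

A \emph{transversal} is a set with exactly one member of each couple $\{a,\bar a\}$. An integral pair has $y=z$ exactly when its trace is a transversal. By Fact~\ref{fact:edmonds}, an optimal solution for $\kappa(J)$ contains two arborescences. Giving them different colors yields a pair with $y=z$ and no violation. Hence there is a transversal $H^*$ with
\begin{equation}\label{eq:opt}
g(H^*)\le\kappa(J).
\end{equation}

A function $h:2^U\to\mathbb R\cup\{\infty\}$ is \emph{\Mn-convex} if for all $X,Y$ and $e\in X\setminus Y$ there is a set $I$, equal to $\{e\}$ or to $\{e,f\}$ for some $f\in Y\setminus X$, with
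\begin{equation}\label{eq:exchange}
h(X)+h(Y)\ge h(X\triangle I)+h(Y\triangle I).
\end{equation}
This is the $0/1$ case of a notion defined on integer vectors. We need three known results.

\begin{fact}\label{fact:dca}
\leavevmode
\begin{enumerate}
\item[(a)] \cite[Chapter 6]{Murota} A linear function on the bases of a matroid is \Mn-convex. So is a sum of convex functions of coordinate sums over a laminar family. The class is closed under adding linear functions, the reflection $x\mapsto\one-x$, infimal convolution, and restriction to a box, which includes fixing coordinates.
\item[(b)] \cite[Theorem 2.1]{Murota18} If $h$ is \Mn-convex and $I\subseteq X\setminus Y$, there is $I'\subseteq Y\setminus X$ such that $h(X)+h(Y)\ge h((X\setminus I)\cup I')+h((Y\setminus I')\cup I)$.
\item[(c)] \cite{FT} Matroid base polytopes, nonempty polytopes given by integer bounds on sums over a laminar family, and their products are integral generalized polymatroids. The intersection of two integral generalized polymatroids is an integral polyhedron.
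\end{enumerate}
\end{fact}

\begin{claim}\label{clm:convex}
The functions $\omega$ and $g$ are \Mn-convex. Every pair is a convex combination of integral pairs whose average value equals its value.
\end{claim}

\begin{proof}
Let $A^c$ be the set of elements outside $A$. The function $c'\cdot z$ on the vertices of $\mathcal B$ is \Mn-convex on the coordinates $A\cup A^c$. The coordinate sums that appear in $\viol$ range over a laminar family. So $v\mapsto\Lambda\viol(\one-v)$, for $0/1$ vectors $v$, is \Mn-convex on the coordinates $\bar A\cup A^c$. Taking the infimal convolution of the two functions and fixing the coordinates of $A^c$ to $1$ gives $\omega$. Convolving $\omega$ with $L\|\cdot\|_1$ and restricting to $\{0,1\}^U$ gives $g$.

Given a pair, constrain each sum in $\viol(y)$ to lie between the floor and the ceiling of its current value. On the resulting polytope of pairs, $\val$ is affine. In the variables $(z,y|_A)$ this polytope is the intersection of $\mathcal B\times[0,1]^A$ with a laminar system, so it is integral by Fact~\ref{fact:dca}(c).
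\end{proof}

\subsubsection*{Minimizing over fractional pairs}

\begin{claim}\label{clm:frac}
Given $w\in\mathbb R^U$ and an integer $q\ge1$, in $\tO(q^2)$ MA rounds we can find a pair that minimizes $\val(z,y)+w\cdot u$ up to an additive error of $O(\Gamma/q)$.
\end{claim}

\begin{proof}
Write $\viol(y)=\max_\pi\sum_j\pi_jd_j\ell_j(y)$. For a tree edge $j=t$ we have $d_j=d(t)$, $\ell_j=f_t$ and $\pi_j\in[-1,1]$. For an inner arc $j=a$ we have $d_j=\dist(a)$, $\ell_j(y)=y(a)-1$ and $\pi_j\in[0,1]$.

For fixed $\pi$ the objective is affine in the pair, and its coefficients are computed by ancestor sums. An integral minimizer is found by one MST computation for each color, and a sign test for each $y_a$ with $a\in A$. The values $\ell_j$ are then computed by subtree sums.

We bound $|\ell_j|$ on integral pairs by a number $M_j$. For an arc, $M_j=1$ suffices. In any oriented spanning tree, the number of tails in $V_t$ is within $|\delta(V_t)|$ of $|V_t|$. So we may take $M_t$ to be $2|\delta(V_t)|$ plus the number of elements of $A$ with tail in $V_t$, rounded up to a power of two. By \eqref{eq:stretch},
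\[
\Lambda\sum_jd_jM_j=O\Bigl(\Lambda\sum_e\dist(e)+\Lambda PN\Bigr)=O(\Gamma).
\]

Start from $\pi=0$ and perform $q^2$ iterations. In each, compute a minimizer for the current $\pi$, add $\ell_j/(qM_j)$ to each $\pi_j$, and project $\pi_j$ back to its interval. The standard bound for online gradient ascent \cite{Zinkevich} gives
$\sum_i(\pi_j^*-\pi_j^{(i)})\ell_j^{(i)}\le3qM_j$ for every $\pi_j^*$ in that interval. So the objective of the average pair exceeds the average of the $q^2$ computed minima by at most $3\Lambda\sum_jd_jM_j/q$. Each of those minima is at most the true minimum.
\end{proof}

\subsubsection*{Minimizing over sets}

\begin{claim}\label{clm:int}
Given $w\in[-L,L]^U$ and an integer $q\ge1$, in $\tO(q^6)$ MA rounds we can find a random set $Z$ with $\Ex[(g+w)(Z)]\le\min(g+w)+O(\Gamma/q)$.
\end{claim}

\begin{proof}
Let $\sigma=L/q^2$. For each $e\in U$, choose $\zeta_e$ independently and uniformly from $\{\sigma,2\sigma,\dots,q\sigma\}$. Let $Z^*$ minimize $h=\omega+w+\zeta$, and let
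\[
\Delta_e=\Bigl|\min_{Z\ni e}h(Z)-\min_{Z\not\ni e}h(Z)\Bigr|.
\]
Once the other perturbations are fixed, at most one value of $\zeta_e$ gives $\Delta_e<\sigma/2$. So this event has probability at most $1/q$.

We show that every $Z$ satisfies
\begin{equation}\label{eq:gap}
h(Z)\ge h(Z^*)+\tfrac12\sum_{e\in Z\triangle Z^*}\Delta_e .
\end{equation}
If $Z\ne Z^*$, then \eqref{eq:exchange} gives a nonempty $I\subseteq Z\triangle Z^*$ with $|I|\le2$ and $h(Z)+h(Z^*)\ge h(Z\triangle I)+h(Z^*\triangle I)$. Also $h(Z^*\triangle I)\ge h(Z^*)+\max_{e\in I}\Delta_e$. Hence $h(Z)\ge h(Z\triangle I)+\frac12\sum_{e\in I}\Delta_e$, and \eqref{eq:gap} follows by induction on $|Z\triangle Z^*|$.

Apply Claim~\ref{clm:frac} with weights $w+\zeta$ and accuracy $q^3$, and let $u$ be the trace of the resulting pair. Averaging \eqref{eq:gap} over the decomposition of Claim~\ref{clm:convex} gives $\sum_e\Delta_e|u_e-\one_{Z^*}(e)|=O(\Gamma/q^3)$. Output $Z=\{e:u_e\ge1/2\}$. Then
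\[
\Ex|Z\triangle Z^*|\le\frac{2N}{q}+O\Bigl(\frac{\Gamma}{q^3\sigma}\Bigr)=O\Bigl(\frac{\Gamma}{qL}\Bigr).
\]
Finally, $(g+w)(Z)\le h(Z^*)+2L|Z\triangle Z^*|$, and $h(Z^*)\le\min(g+w)+2Nq\sigma$.
\end{proof}

\subsubsection*{Finding a transversal}

\begin{proof}[Proof of Lemma~\ref{lem:auction}]
Let $s$ be an integer, chosen below. We maintain a price $p_e\in[-L,L]$ for each $e\in U$, and a set $Z$ that meets every couple. Initially all prices are $-L$ and $Z=U$. We repeat the following $s^2$ times.
\begin{enumerate}
\item In each couple choose a \emph{holder} in $Z$. If both members are in $Z$, choose one with the higher price. Let $H$ be the transversal of holders.
\item Remove from $Z$ the members of $Z\setminus H$ whose price is $L$.
\item Raise the price of each remaining member of $Z\setminus H$ by $L/s$.
\item Apply Claim~\ref{clm:int} with $q=s^3$, using weight $-L$ on $H$ and the new prices elsewhere. Replace $Z$ by the union of the answer and $H$.
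\end{enumerate}
The two prices in a couple always differ by at most $L/s$.

Define the \emph{error} to be $(g+p)(Z)-\min(g+p)$. It is initially $0$, and Step 2 does not increase it. We claim that Steps 3 and 4 increase it by at most the error of the call in Step 4.

Let $p'\ge p$ be the new prices, which agree with $p$ on $H$. Let $Y$ minimize $g+p'$, and let $I=H\setminus Y\subseteq Z\setminus Y$. Fact~\ref{fact:dca}(b) gives a set $I'\subseteq Y\setminus Z$. The set $Y'=(Y\setminus I')\cup I$ contains $H$, and
\begin{align*}
(g+p')(Y')-(g+p')(Y)&\le g(Z)-g((Z\setminus I)\cup I')+p(I)-p(I')\\
&\le(g+p)(Z)-\min(g+p).
\end{align*}
So under the new prices, some superset of $H$ has no more than the old error. In Step 4, adding members of weight $-L$ to the answer does not increase its objective. On supersets of $H$, that objective differs from $g+p'$ by a constant. This proves the claim. Consequently the error is always at most the sum $\xi\ge0$ of the errors of all calls, and $\Ex[\xi]=O(\Gamma/s)$.

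Each price is raised at most $2s$ times. So in some iteration, at most $4N/s$ prices are raised. Consider $H$, $Z$ and $p$ just before Step 3 of that iteration. Then $|Z\setminus H|\le4N/s$, so
\[
(g+p)(H)\le(g+p)(Z)+8LN/s\le(g+p)(H^*)+\xi+8LN/s.
\]
Both $H$ and $H^*$ are transversals, so $p(H^*)-p(H)\le LN/s$. By \eqref{eq:opt}, $g(H)\le\kappa(J)+\xi+O(\Gamma/s)$.

Apply Claim~\ref{clm:frac} once more, with $q=s$ and with weights $-L$ on $H$ and $L$ elsewhere. For these weights, $w\cdot u=L\|u-\one_H\|_1-LN$. So we obtain a pair with
\[
\val(z,y)+L\|u-\one_H\|_1\le g(H)+O(\Gamma/s).
\]
Let $A^+=H\cap A$. Both $\|z-y\|_1$ and $\|z|_A-\one_{A^+}\|_1$ are at most $\|u-\one_H\|_1$. Since $\viol(z)\le\viol(y)+4P\|z-y\|_1$ and $L=5\Lambda P$, the left side of \eqref{eq:goal} is at most $\kappa(J)+\xi+O(\Gamma/s)$.

Take $s$ to be a large constant times $\Gamma/(\gamma W)$. By Markov's inequality, \eqref{eq:goal} holds with probability at least $1/2$. We run the procedure $O(\log n)$ times and keep the outcome with the smallest left side.
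\end{proof}

\subsection{Completing the phase}

Let $M=\lceil C\log n/\gamma^2\rceil$ for a large constant $C$, and let $\nu=\gamma/M$. Apply Lemma~\ref{lem:auction} to $J_0$ and to $J_1$ with $\Lambda=1/(\gamma\nu)$. Since $\kappa(J)\le2W$ and $P\ge\theta$, in each graph we get
\[
c'\cdot z\le\kappa(J)+\gamma W,\qquad \viol(z)\le3\gamma\nu W,\qquad
\chi:=\bigl\|z|_A-\one_{A^+}\bigr\|_1\le3\gamma\nu W/\theta .
\]
In this subsection $c'$ keeps its value from the auction. We perform the first three steps below for both graphs, and then the fourth.

\begin{enumerate}
\item \emph{Repair large violations.} Mark every inner tree edge $t$ with $|f_t(z)|>\nu$. Also mark all tree edges covered by an inner arc $a$ with $z(a)>1+\nu$. Buy a cycle through each marked edge, using Claim~\ref{clm:cycles}. This costs at most $\viol(z)/\nu\le3\gamma W$.

\item \emph{Buy the chosen top edges.} Buy each top edge that has an element in $A^+$. These cost at most $c'|_A\cdot z|_A+\theta\chi$. Also buy each other top edge that has an arc with $z(a)>\nu$. There are at most $\chi/\nu$ of those, so they cost at most $3\gamma W$.

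\item \emph{Keep the blocks connected.} Call an edge \emph{pending} if it is a top edge that is still not bought. Buy a minimal set of pending edges so that the non-pending inner edges connect each block.

To bound the cost, note that the pending edges carry total $z$-value at most $\chi$. As $z$ is an average of pairs of spanning trees, the other edges of $J$ form at most $1+\chi$ components. Deleting the at most $2\mu+1$ free edges creates at most that many more, one of which is $\{\rho\}$. So we buy at most $\chi+2\mu$ edges, at cost $O(\gamma W)$.

\item \emph{Sample and delete.} Buy each remaining pending edge independently with probability $\gamma$, and delete the others. We use the cheapest of $O(\log n)$ independent samples, which with high probability costs at most $2\gamma W$.
\end{enumerate}

This establishes (I3) for $\theta/2$, and every block is still connected. In the next two claims, cuts and internal sets refer to $G'$ before the deletion.

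\begin{claim}\label{clm:big}
With high probability, every cut with more than $M$ edges keeps at least $1/\gamma$ edges.
\end{claim}

\begin{proof}
After Step 3 the non-pending edges contain a spanning tree of $G'$. Fix one. A cut is determined by its edges in this tree, so at most $n^{1/\gamma}$ cuts have fewer than $1/\gamma$ tree edges, and only these can fail. Each edge survives independently with probability at least $\gamma$. By a Chernoff bound, a cut with more than $M$ edges keeps fewer than $1/\gamma$ with probability at most $\exp(-\gamma M/8)$. A union bound over these cuts and over the samples finishes the proof.
\end{proof}

On the surviving inner arcs, set $x(a)=1$ if the edge of $a$ is bought, and $x(a)=\min\{1,z(a)+2\gamma\}$ otherwise. Set $x(a)=0$ on deleted arcs.

\begin{claim}\label{clm:cover}
If the event of Claim~\ref{clm:big} holds, then $x(\delta^+(S))\ge2$ for every internal set $S$.
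\end{claim}

\begin{proof}
If $\delta(S)$ has a marked edge, it has two edges of a bought cycle. If $|\delta(S)|>M$, then at least $1/\gamma$ leaving arcs survive, each with $x(a)\ge2\gamma$.

Otherwise, Claims~\ref{clm:virtual} and~\ref{clm:cut} give $z(\delta^+(S))\ge2-\nu M=2-\gamma$. Every leaving arc covers a tree edge of $\delta(S)$, which is unmarked, so it has $z(a)\le1+\nu$. Every deleted arc has $z(a)\le\nu$. Hence the sum of $\min\{1,z(a)\}$ over the surviving leaving arcs is at least $2-2\gamma>1$, and there are at least two such arcs. If all of them have $x(a)=1$, we are done. If not, one of them has $x(a)=z(a)+2\gamma$, which brings the total to at least $2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phase}]
By Claims~\ref{clm:cover} and~\ref{clm:patch}, the surviving graph is $2$-edge-connected. So all three invariants hold for $\theta/2$.

The deletion creates no new internal sets. Indeed, the crossing edges survive and the blocks stay connected, so a set that splits only one block and separates no crossing edge was already internal. By Claim~\ref{clm:virtual}, applied to the new graph, the new $\kappa'$ is at most the new residual cost of $x$.

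No top edge contributes to this cost. It is therefore at most $4\gamma W$ plus the part of $c'\cdot z$ that lies outside $A$, summed over $J_0$ and $J_1$. Steps 1--4 cost at most $O(\gamma W)$ plus the part that lies on $A$. The total is at most $\kappa(J_0)+\kappa(J_1)+O(\gamma W)$, which is the old $\kappa'$ plus $O(\gamma W)$. The earlier steps of the phase also increased $\Phi$ by $O(\gamma W)$.

The last statement of the lemma is Claim~\ref{clm:series}, since the only other change to $G'$ is the deletion of edges.
\end{proof}

\section{Computing a Light Subgraph}\label{sec:light}

We now prove Lemma~\ref{lem:light}. We maintain a positive vector $x$ on $E$, starting from $x_e=1/c(E)$. There are $I=\lceil(2+\ln c(E))/\eta^2\rceil$ \emph{epochs}. In epoch $i$ we raise $x$ until it reaches a vector $x^i$, and then multiply it by $1-\eta$. All coordinates thus stay above $x_{\min}=(1-\eta)^I/c(E)$, and $\ln(1/x_{\min})=O(\log n/\eta)$.

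We describe the updates in exact arithmetic. Rounding them upwards to $\poly(\log n/\eta)$ bits has a negligible effect, for which the constants below leave room.

\subsection{Clearing a family of cuts}

An edge is \emph{full} if $x_e\ge1$, and a cut $C$ is \emph{low} if $x(C)<2-2\eta$. We use two kinds of families, each with at most $n$ cuts: the cuts around the vertices of a contraction of $G$, and the fundamental cuts of a spanning tree of such a contraction. In $\tO(1)$ MA rounds, we can find the low cuts of a family, and let each edge $e$ learn the number $n_e$ of them that contain it.

To \emph{clear} a family, let $\phi=\eta/(4\ln(1/x_{\min}))$ and $b_j=\frac{\eta}{2n}(1+\phi)^j$. In step $j=0,1,\dots$, each edge that is not full multiplies $x_e$ by $1+\sigma_e$, where $\sigma_e=b_jn_e/c_e$. We stop when the family has no low cut.

\begin{claim}\label{clm:clear}
Every update has $\sigma_e\le\eta$, and clearing takes $O(\log n/\phi)$ steps. However the families are chosen, $\frac1I\sum_ic\cdot x^i\le(1+3\eta)\LP$.
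\end{claim}

\begin{proof}
Consider the first step $j$ in which an edge $e$ that is not full has $\sigma_e>\eta$. Then $b_j>2b_0$. Since $n_e$ never increases during the clearing, the earlier values of $\sigma_e$ sum to at least $\frac{n_e}{c_e}\cdot\frac{b_j-b_0}{\phi}\ge\frac{\eta}{2\phi}$. So $x_e$ has grown by a factor of at least $e^{\eta/(4\phi)}=1/x_{\min}$ and is full, a contradiction. In particular, $x_e\le1+\eta$ at all times.

It follows that once $b_j>\eta\max_ec_e$, all edges of a low cut in the family are full. Every cut has at least two edges, so no low cut remains.

Let $x^*$ be an optimal solution of the cut relaxation, and let $\Psi=\sum_ec_ex_e^*\ln x_e-c\cdot x$. Let $E_1$ be the set of full edges. As $\ln(1+\sigma_e)\ge(1-\eta)\sigma_e$, step $j$ increases $\Psi$ by at least
\[
b_j\sum_{C\text{ low}}\bigl((1-\eta)\,x^*(C\setminus E_1)-x(C\setminus E_1)\bigr).
\]
A low cut has $k\le1$ full edges. So $x^*(C\setminus E_1)\ge2-k$, while $x(C\setminus E_1)\le2-2\eta-k\le(1-\eta)(2-k)$. Thus clearing never decreases $\Psi$.

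The scaling at the end of epoch $i$ increases $\Psi$ by at least $\eta\,(c\cdot x^i-(1+\eta)\LP)$. Initially $\Psi\ge-(1+\ln c(E))\LP$, and always $\Psi\le\eta\LP$. Summing over the epochs gives $\frac1I\sum_ic\cdot x^i\le(1+2\eta)\LP$.
\end{proof}

\subsection{Choosing the families}

Let $K=\lceil C\log n\rceil/\eta^3$ for a large constant $C$. In each epoch we build a multigraph $H$ that follows $x$. It starts with $\eta K$ copies of each edge of a fixed MST of $G$.

We \emph{update} $H$ at the start of the epoch and after each clearing. Let $\Delta_e$ be $K$ times the increase in $x_e$ since the previous update, where the first update counts all of $x_e$. We add $\lfloor\Delta_e\rfloor$ copies of $e$, and independently one more with probability $\Delta_e-\lfloor\Delta_e\rfloor$.

\begin{claim}\label{clm:sample}
With high probability, after every update each edge has at most $(1+5\eta)K$ copies, and each cut that is not low has at least $(2-5\eta)K$ copies.
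\end{claim}

\begin{proof}
Fix an edge set $C$, and let $X$ be the number of copies that the updates have added to it. For any real $t$, the quantity $\exp(tX-(e^t-1)Kx(C))$ is a supermartingale over the updates, starting from $1$. So the probability that it ever reaches a value $v$ is at most $1/v$.

Taking $t=-\eta$, the probability that $x(C)\ge2-2\eta$ and $X<(2-5\eta)K$ ever hold together is at most $e^{-2\eta^2K}$. Taking $t=\eta$ and $C=\{e\}$, the probability that $X$ ever exceeds $(1+4\eta)K$ is at most $e^{-\eta^2K}$. A cut with at least $2/\eta$ MST edges has $2K$ copies from the start. There are at most $n^{2/\eta}$ other cuts, so a union bound applies.
\end{proof}

\begin{claim}\label{clm:augment}
Assume the event of Claim~\ref{clm:sample}. If $H$ is $\lambda$-edge-connected and $1\le\lambda<(2-5\eta)K$, then $\poly(K)$ clearings and MST computations make it $(\lambda+1)$-edge-connected.
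\end{claim}

\begin{proof}
Call a cut \emph{bad} if it has exactly $\lambda$ copies. A cleared cut is not bad. We maintain a contraction $H'$ of $H$ in which all bad cuts are still present, starting from $H'=H$. While $H'$ has $n'>1$ vertices, we do the following.

First clear the cuts around the vertices of $H'$, so that all degrees are at least $\lambda+1$. Let $m'$ be the number of copies in $H'$, and let $\psi=1/(2\lambda(\lambda+1))$. Compute $R=\lceil2\lambda\ln m'/\psi^2\rceil$ spanning trees of $H'$ one after another. Each is an MST, where the weight of a copy is the number $k$ of earlier trees that use it.

Each tree is then also an MST for the weights $(1+\psi)^k$. By the theorem of Tutte and Nash-Williams \cite[Chapter 51]{Schrijver}, $H'$ has a fractional packing of $\lambda/2$ spanning trees. So each tree has at most a $2/\lambda$ fraction of the total weight, and multiplies that total by at most $1+2\psi/\lambda$. Hence at the end $k\ln(1+\psi)\le\ln m'+2\psi R/\lambda$ for every copy. Its \emph{load} $k/R$ is therefore at most $\frac2\lambda(1+\psi)$.

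Now clear the fundamental cuts of all $R$ trees. A cut that is still bad has gained no copies, and meets every tree at least twice. So its $\lambda$ loads sum to at least $2$, and each is at least
\[
2-(\lambda-1)\tfrac2\lambda(1+\psi)\ge\tfrac2\lambda(1-\lambda\psi)=\frac{2\lambda+1}{\lambda(\lambda+1)} .
\]
Among the $m'$ copies, contract all those whose load is below this value. This preserves every bad cut.

A vertex that meets no contracted copy has total load at least $2+1/\lambda$ on its copies, while the sum over all vertices is $2(n'-1)$. So at least $n'/(2\lambda+1)$ vertices meet a contracted copy, and $n'$ shrinks by a factor of $1-1/(4\lambda+2)$. After $O(\lambda\log n)$ repetitions one vertex remains, and there are no bad cuts.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:light}]
In each epoch, apply Claim~\ref{clm:augment} for $\lambda=1,\dots,(2-5\eta)K-1$, running every loop for its stated number of iterations at most. Let $h^i_e$ be the final number of copies of $e$ in epoch $i$, divided by $K$.

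With high probability, $h^i\le1+5\eta$ and $h^i(C)\ge2-5\eta$ for all cuts. Then $\min\{1,h^i/(1-10\eta)\}$ is feasible for the cut relaxation. Indeed, this is clear for cuts with no truncated edge or with at least two, and if a cut has exactly one, its other edges carry at least $1-10\eta$. So the support $G_0$ of $h^i$ is $2$-edge-connected, with
\[
\LP\le\LP(G_0)\le\frac{c\cdot h^i}{1-10\eta},\qquad c(E(G_0))\le K\,c\cdot h^i .
\]

Let $Y$ and $Y'$ be the averages of $c\cdot x^i$ and of $c\cdot h^i$ over the epochs. The updates are unbiased, and the MST costs at most $\LP$ because $x^*$ dominates a convex combination of spanning trees. So $\Ex[Y']\le\Ex[Y]+\eta\LP$. By Claim~\ref{clm:clear}, $Y\le(1+3\eta)\LP$ always. With high probability, $Y'\ge(1-10\eta)\LP$. Therefore $\Ex[Y']\le(1+4\eta)\LP$ and $\Ex[Y]\ge(1-12\eta)\LP$.

By Markov's inequality, $Y'\le(1+5\eta)\LP$ with probability at least $\eta/2$. Applying it to $(1+3\eta)\LP-Y$ gives $Y\ge(1-27\eta)\LP$ with probability at least $1/2$. We run the whole procedure $O(\log n/\eta)$ times. We take $G_0$ from the cheapest $h^i$ seen, and let $\beta$ be the largest $Y$ seen, divided by $1+3\eta$.
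\end{proof}

\section{Discussion}

For weighted 2-ECSS, near-optimal distributed time suffices to match the best known centralized ratio up to $\eps$. A ratio below $2$ with polynomial local computation would also improve the centralized state of the art.

We did not obtain a deterministic algorithm, so the best deterministic ratio known in near-optimal time remains $5+\eps$ \cite{DG19}. Randomness enters our proof mainly in the two sampling steps and in the perturbation of Claim~\ref{clm:int}. It would be interesting to remove it, and to reduce the polylogarithmic overhead.

Apart from the low-stretch forests, the whole algorithm runs in the Minor-Aggregation model. It therefore becomes faster on any family of networks where both of these primitives do.

Finally, a constant approximation for weighted $k$-edge-connectivity with $k\ge3$ in near-optimal time remains open. The argument of Section~\ref{sec:auction} does not rely on there being only two colors, but Claim~\ref{clm:patch} and the repair by cycles are specific to $k=2$.

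\end{document}
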